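\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sK}{\mathsf{K}}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp semiclassical renormalization]{Sharp growth of quantum Lindstedt series and the optimal arithmetic condition for renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the renormalization of bounded analytic perturbations of size $t$ of the semiclassical transport operator on the torus. The $n$-th coefficient of the quantum Lindstedt series is at most $C^n\min(n,1/\hbar)^{n-1}$, and this bound is sharp. Analytic renormalization therefore holds exactly for $|t|\le c\hbar$, and up to an error $e^{-c/|t|}$ for $|t|\le c$. The convergence uniform in $\hbar$ stated by Arnaiz is false. We replace the Diophantine hypothesis by a necessary and sufficient condition, which for two frequencies is strictly weaker than Bruno's. If the counterterm is only required to be bounded, exact renormalization holds for all $t$ and all nonresonant frequencies.
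\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T^d=\R^d/2\pi\Z^d$ and let $\omega\in\R^d$ be nonresonant, that is, $\omega\cdot k\ne0$ for $k\in\Z^d\setminus\{0\}$. Put $\mathcal L_\omega=\omega\cdot\xi$ and $\widehat L_\hbar=-i\hbar\,\omega\cdot\nabla$, where $\hbar\in(0,1]$. Given a real bounded analytic symbol $V$ and $t\in\R$, the \emph{renormalization problem} asks for a real counterterm $R=R(\xi)$ and a unitary operator $\cU$ on $L^2(\T^d)$ such that
\begin{equation}\label{e:ren}
\cU^*\big(\widehat L_\hbar+\Op_\hbar(tV-R)\big)\,\cU=\widehat L_\hbar .
\end{equation}
Here $\Op_\hbar$ is the Weyl quantization.

The classical question is due to Gallavotti \cite{Ga82}, and convergence of the classical counterterm series is asserted in \cite{El89,GM96,EV98}. For fixed $\hbar$, equation \eqref{e:ren} is an instance of the inverse spectral problem of Craig \cite{Cr83} and P\"oschel \cite{Po83}. They solved it by KAM iteration, under Diophantine and Bruno--R\"ussmann type conditions respectively (see \cite{Sh22} for power-law decay). Arnaiz \cite{Ar20} solved \eqref{e:ren} for Diophantine $\omega$ and $|t|\le c\hbar$, and expected this range not to be sharp. The main theorem of \cite{Ar23} states that, for Diophantine $\omega$, the power series of $R$ in $t$ converges on an interval independent of $\hbar$, with uniform bounds.

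We show that this last statement is false, and we prove sharp statements in its place. The obstruction involves no small divisors. The Hamiltonian $\xi+t\cos x$ on $T^*\T$ needs no counterterm, and its orbits are $\xi=E-t\cos x$. If a small term $g(x,\xi)$ is added, the first-order counterterm must have the same mean as $g$ on each orbit. Taking this mean multiplies $e^{i\eta\xi}$ by the Bessel function $J_0(t\eta)$. One must therefore divide by $J_0(t\eta)$, which vanishes at $t\approx2.4/\eta$, and an analytic symbol may contain arbitrarily large $\eta$. Quantization replaces $\eta$ by $\frac2\hbar\sin\frac{\hbar\eta}2$, which leaves a radius of convergence of order $\hbar$.

\subsection{Main results}
Throughout, $|\cdot|$ is the $\ell^1$ norm on vectors. Let $\cB_{s,r}$ be the Banach space of symbols $a=\sum_ka_k(\xi)e^{ik\cdot x}$, with $a_k$ holomorphic for $|\im\xi|<r$, such that
\[
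\|a\|_{s,r}:=\sum_{k\in\Z^d}e^{s|k|}\sup_{|\im\xi|<r}|a_k(\xi)|<\infty .
\]
The space $\cB_{s,s}$ contains the space $\cA_s$ of \cite{Ar23}, which consists of the symbols
\[
a=\sum_k\int\widehat a(k,\eta)e^{i(k\cdot x+\eta\cdot\xi)}d\eta,\qquad
\|a\|_s:=\sum_k\int|\widehat a(k,\eta)|e^{s(|k|+|\eta|_\infty)}d\eta<\infty .
\]
The choice of norm on $(k,\eta)$ plays no role in our counterexample.

An \emph{analytic renormalization} of $V$, at a given $\hbar$, is a solution $R(t),\cU(t)$ of \eqref{e:ren} for small $t\ge0$ such that $R(0)=0$ and $\Op_\hbar(R(t))$, $\cU(t)$ are norm convergent power series. This is the kind of solution sought in \cite{Ar23}. Its counterterm is necessarily given on $\hbar\Z^d$ by the \emph{Lindstedt series} $\sum t^nR_n$. This series and the generator $\sum t^{n-1}K_n$ of the conjugation are defined in Section \ref{s:series}. Both depend on $\hbar\in[0,1]$, and $\hbar=0$ is the classical case.

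A \emph{walk} is a sequence $\gamma=(m_0,\dots,m_n)$ in $\Z^d$, with $n\ge1$ steps of arbitrary size. Its length is $|\gamma|=\sum_j|m_j-m_{j-1}|$. A \emph{path} is a walk whose points are distinct. We define $\beta_*(\omega)\in[0,\infty]$ as the infimum of the $\sigma>0$ for which there is $A>0$ with
\begin{equation}\label{e:beta}
\prod_{j=1}^n|\omega\cdot(m_j-m_0)|^{-1}\le A^ne^{\sigma|\gamma|}\qquad\text{for every path }\gamma .
\end{equation}
We show in Appendix \ref{a:arith} that $\beta_*(\omega)=0$ for every Bruno vector, hence for every Diophantine one. We also show that, for $d=2$,
\[
\beta_*(\omega)=\beta(\omega):=\limsup_{|k|\to\infty}\frac{\log|\omega\cdot k|^{-1}}{|k|}.
\]
So for $d=2$ the condition $\beta_*=0$ is strictly weaker than Bruno's: take $\omega=(1,\alpha)$, where the denominators of the convergents of $\alpha$ satisfy $\log q_{n+1}\sim q_n/n$.

\begin{teor}\label{t:main}
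Let $s_0>2\beta_*(\omega)$, $0<s<s_0-\beta_*(\omega)$ and $0<r<r_0$. There are $C,c>0$ such that the following holds for every real $V$ with $\|V\|_{s_0,r_0}\le1$.
\begin{enumerate}[(i)]
\item For all $n\ge1$ and $\hbar\in[0,1]$,
\[
\|R_n\|_{s,r}+\|K_n\|_{s,r}\le C^n\min(n,1/\hbar)^{n-1}.
\]
\item For $\hbar\in(0,1]$ and $|t|\le c\hbar$, the Lindstedt series converges to an analytic renormalization, and $\|R(t)\|_{s,r}\le C|t|$.
\item For $\hbar\in(0,1]$ and $0<|t|\le c$, there are a real counterterm with $\|R\|_{s,r}\le C|t|$ and a unitary $\cU$ such that
\[
\big\|\cU^*\big(\widehat L_\hbar+\Op_\hbar(tV-R)\big)\cU-\widehat L_\hbar\big\|_{\mathcal L(L^2)}\le Ce^{-c/|t|}.
\]
The operator $\cU$ is the propagator of a real symbol of norm at most $C$ in $\cB_{s,r}$.
\end{enumerate}
\end{teor}

The exponents in (i) and (iii) do not depend on the arithmetic of $\omega$. The next two results show that the condition on $\omega$, the bound (i) and the range in (ii) are optimal.

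\begin{teor}\label{t:arith}
If $\beta_*(\omega)>s_0$, then for every $\hbar\in(0,1]$ and $r_0>0$ some real $V\in\cB_{s_0,r_0}$ has no analytic renormalization. Hence every real $V\in\bigcup_{s,r>0}\cB_{s,r}$ has an analytic renormalization if and only if $\beta_*(\omega)=0$.
\end{teor}

\begin{teor}\label{t:div}
Let $\omega$ be nonresonant and $s_0>0$. Let $\cX\subset\cA_{s_0}$ be the Banach space of real symbols of the form $v(\xi)\cos x_1$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that, for all even $n$ and all $\hbar\in[0,1]$,
\[
\sup\{|R_n(0)|:\ V\in\cX,\ \|V\|_{s_0}\le1\}\ge c^n\min(n,1/\hbar)^{n-1}.
\]
\item Let $\epsilon(\hbar)/\hbar\to\infty$ as $\hbar\to0$. For a residual set of $V\in\cX$,
\[
\limsup_{\hbar\to0}\ \sup_n\ \epsilon(\hbar)^n|R_n(0)|=\infty ,
\]
and the classical series $\sum t^nR_n(0)$ has radius of convergence zero.
\end{enumerate}
\end{teor}

With $\epsilon(\hbar)=\sqrt\hbar$, part (ii) disproves Theorems 1 and 5 of \cite{Ar23} for every $d$ and every Diophantine $\omega$. Giving up analyticity in $t$ does not repair the statement:

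\begin{teor}\label{t:fixed}
Let $d=1$, $\omega=1$ and $s_0,r_0>0$. There is a real $V\in\cB_{s_0,r_0}$, with $V=O(\xi^2)$, such that for almost every $t\in\R$:
\begin{enumerate}[(i)]
\item No real analytic germ $R$ at $\xi=0$ makes all orbits of $\xi+tV-R$ near $\{\xi=0\}$ periodic with least period $2\pi$.
\item If $|t|\sup|\partial_\xi V|\le\frac14$, then \eqref{e:ren} cannot hold along a sequence $\hbar\to0$ with counterterms $R_\hbar$ that are bounded in some $\cB_{s,r}$ and satisfy $|R_\hbar'|\le\frac12$ on $\R$.
\end{enumerate}
\end{teor}

\begin{remark}
Part (i), like the last assertion of Theorem \ref{t:div}, contradicts the classical theorem as formulated in \cite[Thm.~1.4]{GM96}, where it is also credited to \cite{El89,EV98}. We have not traced the discrepancy inside these three works, and we use nothing from them. For \cite{Ar23}, we identify the failing estimate in Section \ref{s:trees}. There is no conflict with convergent normal forms such as \cite{GP12}. A normal form is a function of the new actions, whereas $R$ is a function of the old ones.
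\end{remark}

The whole range of $t$ is recovered, with no arithmetic condition, if the counterterm may oscillate at scale $\hbar$.

\begin{teor}\label{t:rough}
Let $\omega$ be nonresonant and let $V\in\cB_{s_0,r_0}$ be real. For every $t\in\R$ and $\hbar\in(0,1]$, equation \eqref{e:ren} has a solution with $R$ real, entire, and
\[
\sup_{\R^d}|R|\le C(d,s_0)\,|t|\,\|V\|_{s_0,r_0}.
\]
\end{teor}

\begin{remark}
When $0<\beta_*<\infty$, the range $\beta_*\le s_0\le2\beta_*$ is left open. For $d\ge3$ we have no simpler description of $\beta_*$ than \eqref{e:beta}. We do not claim that the remainder in Theorem \ref{t:main}(iii) is optimal.
\end{remark}

The proof of Theorem \ref{t:main} uses neither KAM iteration nor trees. We expand the resolvent over paths, as in Feenberg's perturbation theory \cite{Fe48}. Since the spectrum is prescribed, the Cauchy--Binet formula applies to the resulting minors, and it prevents any small divisor from being repeated. The semiclassical bound then follows from the maximum principle in $\hbar$.

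\section{The Lindstedt series}\label{s:series}

\subsection{Formal conjugation and cohomological equations}
The notation $[\cdot,\cdot]_\hbar$ for the Moyal bracket is fixed in Appendix \ref{a:calc}. We write $\langle a\rangle$ for the mean of a symbol in $x$, and also for the diagonal part of a matrix.

As in \cite{Ar23}, we seek $\cU$ as a propagator:
\[
\cU'=-\tfrac i\hbar\Op_\hbar(K(t))\,\cU,\qquad \cU(0)=I .
\]
If $K(t)\in\cB_{s,r}$ is real and continuous in $t$, then $\cU$ is unitary. It preserves the domain of $\widehat L_\hbar$, because $[\widehat L_\hbar,\Op_\hbar(K)]$ is bounded. Moreover
\begin{equation}\label{e:Q}
\begin{gathered}
\frac d{dt}\,\cU^*\big(\widehat L_\hbar+\Op_\hbar(tV-R)\big)\cU=\cU^*\Op_\hbar(Q)\,\cU,\\
Q:=V-R'-[\mathcal L_\omega+tV-R,K]_\hbar .
\end{gathered}
\end{equation}
Insert $R=\sum_{n\ge1}t^nR_n$ and $K=\sum_{n\ge1}t^{n-1}K_n$, and impose $\langle K_n\rangle=0$. With $K_0=0$, the equation $Q=0$ becomes
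\begin{equation}\label{e:rec}
\omega\cdot\nabla_xK_n+nR_n=\delta_{n1}V-[V,K_{n-1}]_\hbar+\sum_{i+j=n}[R_i,K_j]_\hbar .
\end{equation}
If $V$ is a trigonometric polynomial in $x$, this determines $R_n$ and $K_n$ for every $\hbar\in[0,1]$. They are homogeneous polynomials of degree $n$ in $V$, and they are real when $V$ is real. In Theorem \ref{t:main} they are extended to general $V$ by continuity.

\subsection{Matrix form}
For matrices indexed by $\Z^d$ we use the Banach algebra norm
\[
|T|_s=\sum_ke^{s|k|}\sup_m|T_{m+k,m}| ,\qquad s\ge0,
\]
which dominates the operator norm. For a walk $\gamma$, put $T_\gamma=T_{m_nm_{n-1}}\cdots T_{m_1m_0}$.

Let $D=\operatorname{diag}(E_m)$, where the $E_m$ are real and distinct. Consider formal series $U=I+\sum_{n\ge1}z^nU^{(n)}$ and $\rho=\sum_{n\ge1}z^n\rho^{(n)}$, with $\rho$ diagonal, such that
\begin{equation}\label{e:U}
(D+zT-\rho)U=UD,\qquad\langle U\rangle=I .
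\end{equation}
Equivalently, $\rho^{(n)}=\langle TU^{(n-1)}\rangle$ and, for $b\ne a$,
\begin{equation}\label{e:Urec}
(E_b-E_a)U^{(n)}_{ba}=-(TU^{(n-1)})_{ba}+\sum_{j=1}^{n-1}\rho^{(j)}_{bb}U^{(n-j)}_{ba}.
\end{equation}
So there is at most one solution with bounded coefficients. If $T$ has finite range, there is exactly one solution with coefficients of finite range.

In the latter case put $W=U^{-1}$. Let $\Gamma$ be the diagonal series determined by $\langle U\Gamma W\rangle=\langle U'W\rangle$, and set
\begin{equation}\label{e:K}
\sK=\sum_{n\ge1}z^{n-1}\sK^{(n)}:=U'W-U\Gamma W .
\end{equation}
Differentiate $D+zT-\rho=UDW$ and note that $U\Gamma W$ commutes with $UDW$. This gives
\begin{equation}\label{e:Keq}
T-\rho'=[\sK,D+zT-\rho],\qquad\langle\sK\rangle=0 .
\end{equation}
Equation \eqref{e:Keq} in turn determines $(\rho,\sK)$ recursively. Taking adjoints shows that $\rho$ is real when $T$ is Hermitian. By induction, the $(b,a)$ entries of $U^{(n)}$, $\rho^{(n)}$ and $\sK^{(n)}$ are linear combinations of the $T_\gamma$, over walks with $n$ steps from $a$ to $b$. The coefficients depend only on $D$ and $\gamma$.

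Now take $E_m=\omega\cdot m$ and $\hbar>0$. The map $a\mapsto a^\xi$ of \eqref{e:matrix} turns $Q=0$ into \eqref{e:Keq}, with $z=t/\hbar$. Hence
\begin{equation}\label{e:dict}
R_n^\xi=\hbar^{1-n}\rho^{(n)},\qquad K_n^\xi=i\hbar^{1-n}\sK^{(n)},\qquad\text{where }T=V^\xi .
\end{equation}

\begin{lemma}\label{l:unique}
If $V$ has an analytic renormalization, then \eqref{e:U} with $T=\Op_\hbar(V)$ has a solution satisfying $\|U^{(n)}\|\le C^n$, and $\Op_\hbar(R(t))=\hbar\rho(t/\hbar)$.
\end{lemma}

\begin{proof}
The unitary $\cU(0)$ commutes with $\widehat L_\hbar$, whose eigenvalues are simple, so it is diagonal. Thus $\langle\cU\rangle$ is invertible near $t=0$, and $U=\cU\langle\cU\rangle^{-1}$ is an analytic solution of \eqref{e:U}.
\end{proof}

\section{Estimates for the Lindstedt series}

\subsection{Expansion over paths}
In this subsection we assume that, for some $A,\sigma>0$,
\begin{equation}\label{e:P}
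\prod_{j=1}^n|E_{m_j}-E_{m_0}|^{-1}\le A^ne^{\sigma|\gamma|}\qquad\text{for every path }\gamma .
\end{equation}

\begin{prop}\label{p:matrix}
Let $s\ge\sigma$ and $|T|_{s+\sigma}<\infty$. Then \eqref{e:U} has a solution with
\[
|U^{(n)}|_s\le(32A|T|_{s+\sigma})^n,\qquad|\rho^{(n)}|_s+|\sK^{(n)}|_s\le(C_A|T|_{s+\sigma})^n ,
\]
where $C_A$ depends only on $A$.
\end{prop}

The key is the following identity. We write $U_{\gamma,S}$ for the submatrix whose rows are the points of $\gamma$ and whose columns are those of $S$.

\begin{lemma}\label{l:det}
Let $T$ be supported in $\Lambda\times\Lambda$, with $\Lambda$ finite. For $a\ne b$ in $\Lambda$,
\begin{equation}\label{e:det}
U_{ba}W_{aa}=\sum_{n\ge1}(-z)^n\sum_\gamma T_\gamma\sum_S\frac{\det U_{\gamma,S}\,\det W_{S,\gamma}}{\prod_{p\in S\setminus\{a\}}(E_p-E_a)} .
\end{equation}
Here $\gamma$ runs over the paths in $\Lambda$ with $n$ steps from $a$ to $b$, and $S$ over the subsets of $\Lambda$ that have $n+1$ elements and contain $a$.
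\end{lemma}

\begin{proof}
By \eqref{e:Urec}, $U-I$ and $\rho$ are supported in $\Lambda\times\Lambda$, so we may restrict all matrices to $\Lambda$. Let $\zeta$ be an indeterminate and put
\[
M=D+zT-\rho-\zeta=U(D-\zeta)W .
\]
In Cramer's rule for $(M^{-1})_{ba}$, group the permutations according to their cycle through $a$ and $b$. The off-diagonal entries of $M$ are those of $zT$, so
\[
(M^{-1})_{ba}=\sum_{n,\gamma}(-z)^nT_\gamma\,\frac{\det M_{\Lambda\setminus\gamma,\Lambda\setminus\gamma}}{\det M}.
\]
By Jacobi's identity for complementary minors, the quotient equals $\det(M^{-1})_{\gamma,\gamma}$. Since $M^{-1}=U(D-\zeta)^{-1}W$, the Cauchy--Binet formula gives
\[
\det(M^{-1})_{\gamma,\gamma}=\sum_{\#S=n+1}\frac{\det U_{\gamma,S}\,\det W_{S,\gamma}}{\prod_{p\in S}(E_p-\zeta)} .
\]
Multiply by $E_a-\zeta$ and set $\zeta=E_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:matrix}]
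\emph{Step 1: the divisors.} Let $\gamma$ and $S$ be as in \eqref{e:det}. For a bijection $\pi:\gamma\to S$, put $|\pi|=\sum_{m\in\gamma}|\pi(m)-m|$. The walk
\[
a=m_0,\ \pi(m_0),\ m_0,\ m_1,\ \pi(m_1),\ m_1,\ \dots,\ m_n,\ \pi(m_n)
\]
has length at most $|\gamma|+2|\pi|$. Keep only its first visit to each point of $S$. This gives a path that starts at $a$, has $S$ as its set of points, and is no longer than the walk. Apply \eqref{e:P} for two bijections $\pi,\pi'$ and take the geometric mean:
\begin{equation}\label{e:divisors}
\prod_{p\in S\setminus\{a\}}|E_p-E_a|^{-1}\le A^ne^{\sigma(|\gamma|+|\pi|+|\pi'|)} .
\end{equation}

\emph{Step 2: majorants.} Let $T$ be finitely supported. By homogeneity we may assume $A|T|_{s+\sigma}=1/32$. For a formal series $B$, let $\overline B_N$ be the matrix with entries $\sum_{n\le N}|B^{(n)}_{ba}|$. We prove by induction that $|\overline U_N-I|_s\le1/4$, the case $N=0$ being trivial.

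Assume this for $N$. The Neumann series gives $|\overline W_N-I|_s\le1/3$. Put $Y=(U-I)\langle W\rangle$, whose off-diagonal entries are given by \eqref{e:det}. Expand the two determinants as sums over bijections $\pi,\pi':\gamma\to S$ and use \eqref{e:divisors}. Then enlarge the sum over $(S,\pi,\pi')$ to the sum over all pairs of maps $\gamma\to\Lambda$, which factorizes. Every term of \eqref{e:det} contains a factor $z$, so
\[
(\overline Y_{N+1})_{ba}\le\sum_{n\ge1}A^n\big(|\overline U_N|_\sigma|\overline W_N|_\sigma\big)^{n+1}\sum_\gamma|T_\gamma|e^{\sigma|\gamma|}.
\]
Since $\sigma\le s$, we have $|\overline U_N|_\sigma|\overline W_N|_\sigma\le\frac54\cdot\frac43<2$. The last sum is at most the $(b,a)$ entry of the $n$-th power of the matrix $(|T_{mm'}|e^{\sigma|m-m'|})$. Therefore
\[
|\overline Y_{N+1}|_s\le\sum_{n\ge1}2^{n+1}(A|T|_{s+\sigma})^n=\tfrac2{15}.
\]
Finally $U-I=Y+(U-I)\langle I-W\rangle$, and both factors of the last product vanish at $z=0$. Hence $|\overline U_{N+1}-I|_s\le\frac2{15}+\frac1{12}<\frac14$. This closes the induction and proves the bound on $U^{(n)}$.

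\emph{Step 3: conclusion.} If $T$ has finite range, each entry of $U^{(n)}$ involves finitely many entries of $T$. The bound then follows by exhausting $\Z^d$ with finite sets. Matrices of finite range are dense, so the bounded polynomial $T\mapsto U^{(n)}$ extends continuously, and \eqref{e:Urec} persists.

The bound on $\rho^{(n)}=\langle TU^{(n-1)}\rangle$ is immediate. For $|z|\le(160A|T|_{s+\sigma})^{-1}$ we have
\[
|U-I|_s\le\tfrac14,\qquad|W-I|_s\le\tfrac13,\qquad|U'|_s\le50A|T|_{s+\sigma}.
\]
The map $\Gamma\mapsto\langle U\Gamma W\rangle$ on diagonal matrices is then within $2/3$ of the identity. So \eqref{e:K} is holomorphic and $O(A|T|_{s+\sigma})$ on this disc, and Cauchy's estimate bounds $\sK^{(n)}$.
\end{proof}

\subsection{The semiclassical estimate}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Since $s_0-\beta_*>\beta_*$, we may increase $s$ and assume $s>\beta_*$. Choose $\sigma\in(\beta_*,s]$ with $\delta:=s_0-s-\sigma>0$. Then \eqref{e:P} holds for $E_m=\omega\cdot m$.

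Let $V$ be a trigonometric polynomial in $x$, possibly complex, with $\|V\|_{s_0,r_0}\le1$. Replace each $V_k$ by $y^{|k|}V_k$ and expand in $y$:
\[
K_n=\sum_{\ell\ge0}y^\ell K_{n,\ell},\qquad R_n=\sum_{\ell\ge0}y^\ell R_{n,\ell}.
\]
We claim that $K_{n,\ell}$ and $R_{n,\ell}$ contain only Fourier modes $|k|\le\ell$, and that their Fourier coefficients extend holomorphically to
\[
\Omega_\ell=\{(\xi,\hbar)\in\mathbb C^{d+1}:\ |\im\xi|+\ell|\hbar|/2<r_0\}.
\]
This follows by induction from \eqref{e:rec} and \eqref{e:moyal}. In the bracket of two pieces with indices $\ell'+\ell''=\ell$, the argument of the first is shifted by at most $\ell''|\hbar|/2$, and that of the second by at most $\ell'|\hbar|/2$. The division by $\hbar$ creates no pole, because $a\sharp b-b\sharp a$ vanishes at $\hbar=0$.

Let $f(\xi,\hbar)$ be the $k$-th Fourier coefficient of $K_{n,\ell}$; the case of $R_{n,\ell}$ is identical. For $\hbar>0$, \eqref{e:dict} shows that $f$ is $i\hbar^{1-n}$ times the coefficient of $y^\ell$ in the entry $\sK^{(n)}_{k,0}$ associated with
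\[
T_{m'm}=y^{|m'-m|}\,V_{m'-m}\big(\xi+\tfrac\hbar2(m+m'-k)\big).
\]
Only walks of length $\ell$ from $0$ to $k$ contribute. Each of their steps $(m,m')$ satisfies $|m+m'-k|\le|m|+|k-m'|\le\ell$. We may therefore set all other entries of $T$ to zero. The formula for $f$ then makes sense on $\Omega_\ell\cap\{\hbar\ne0\}$, and holds there by analytic continuation.

For $|y|=e^\delta$ we have $|T|_{s+\sigma}\le1$. Proposition \ref{p:matrix} and Cauchy's estimate in $y$ give
\begin{equation}\label{e:f}
|f(\xi,\hbar)|\le C_A^n\,|\hbar|^{1-n}e^{-s|k|-\delta\ell},
\end{equation}
both on $\Omega_\ell\cap\{\hbar\ne0\}$ and for all $\hbar>0$, $|\im\xi|<r_0$.

Now let $|\im\xi|<r$ and put $h_\ell=(r_0-r)/(\ell+1)$. The function $f(\xi,\cdot)$ is holomorphic near the disc $|\hbar|\le h_\ell$. By the maximum principle, \eqref{e:f} holds for all $\hbar\in[0,1]$ with $|\hbar|$ replaced by $\max(\hbar,h_\ell)$. Summing over $|k|\le\ell$ and $\ell$, we get
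\[
\|K_n\|_{s,r}\le C_A^n\sum_{\ell\ge0}(2\ell+1)^de^{-\delta\ell}\min\Big(\frac1\hbar,\frac{\ell+1}{r_0-r}\Big)^{n-1}\le C^n\min(n,1/\hbar)^{n-1}.
\]
Trigonometric polynomials are dense in $\cB_{s_0,r_0}$, so $R_n$ and $K_n$ extend continuously with the same bounds. By \eqref{e:bracket}, the extensions satisfy \eqref{e:rec}.
\end{proof}

\begin{remark}
If $V\in\cA_{s_0}$, the same bound holds in $\cA_s$. Indeed, \eqref{e:rec} expresses $K_n$ and $R_n$ as integrals of $\prod_j\widehat V(k_j,\eta_j)e^{i(k_j\cdot x+\eta_j\cdot\xi)}$ against symmetric kernels. These kernels are obtained by evaluating the polarized forms on exponentials. Polarization costs a factor $e^n$, and $\|e^{i(k\cdot x+\eta\cdot\xi)}\|_{s,s}=e^{s(|k|+|\eta|_\infty)}$. It remains to integrate.
\end{remark}

\section{Quantum renormalization}

\subsection{End of the proof of Theorem \ref{t:main}}
Let $B\ge1$ be the constant in part (i). For $|t|\le\hbar/(eB)$ both series converge in $\cB_{s,r}$, with $\|R(t)\|_{s,r}\le2B|t|$ and $Q=0$. The generator is holomorphic in $t$, hence so is $\cU$. Then \eqref{e:Q} proves (ii).

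For (iii), let $0<|t|\le1/(eB)$ and truncate both series at $n=N:=\lfloor1/(eB|t|)\rfloor$. For $n\le N$ we have $|t|^{n-1}B^nn^{n-1}\le Be^{1-n}$. So for $|\tau|\le|t|$ the truncated series satisfy $\|K(\tau)\|_{s,r}\le2B$ and $\|R(\tau)\|_{s,r}\le2B|\tau|$. By \eqref{e:rec},
\[
Q(\tau)=-\tau^N[V,K_N]_\hbar+\sum_{i,j\le N,\ i+j>N}\tau^{i+j-1}[R_i,K_j]_\hbar .
\]
By \eqref{e:bracket}, $\|\Op_\hbar(Q(\tau))\|\le CN^3e^{-N}$, uniformly in $\hbar$. Integrating \eqref{e:Q} from $0$ to $t$ proves (iii). \qed

\subsection{Proof of Theorem \ref{t:rough}}
We first rearrange the spectrum so that nearby sites carry well separated eigenvalues.

\begin{lemma}\label{l:rearrange}
There is $c_d>0$ such that, for every $\lambda>0$, there is a bijection $m\mapsto E_m$ from $\Z^d$ onto $\hbar\,\omega\cdot\Z^d$ with
\[
|E_m-\hbar\,\omega\cdot m|\le\lambda,\qquad|E_m-E_{m'}|\ge c_d\lambda|m-m'|^{-d-1}\quad(m\ne m').
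\]
\end{lemma}

\begin{proof}
Let $d\ge2$, so that $\hbar\,\omega\cdot\Z^d$ is dense in $\R$. Take $c_d$ with $c_d\sum_{k\ne0}|k|^{-d-1}=1/2$. Enumerate the sites and the values, and alternate two steps.

First take the earliest unassigned site $m$. The sites already assigned exclude finitely many intervals, of total length at most $\lambda$, from the interval of length $2\lambda$ centred at $\hbar\,\omega\cdot m$. By density an admissible unused value remains, and we assign it to $m$.

Next take the earliest unused value $E$. Infinitely many sites satisfy $|E-\hbar\,\omega\cdot m|\le\lambda$. Those far enough from the assigned sites are admissible, and we assign $E$ to one of them.

Let $d=1$. If $\lambda\le\hbar|\omega|$, take $E_m=\hbar\omega m$. Otherwise choose consecutive Fibonacci numbers $g\le N$ with $\lambda/2\le\hbar|\omega|N\le\lambda$. Put $E_m=\hbar\omega\,\pi(m)$, where $\pi(m)\equiv gm\pmod N$ and $\pi(m)$ lies in the same block $[jN,(j+1)N)$ as $m$. Let $k=m-m'\ne0$. If $N$ divides $k$, then $\pi(m)-\pi(m')=k$. Otherwise
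\[
|\pi(m)-\pi(m')|\ge\operatorname{dist}(gk,N\Z)\ge N/(4|k|),
\]
because the partial quotients of $g/N$ are at most $2$. So $c_1=1/8$ works.
\end{proof}

By Lemma \ref{l:bruno}, the numbers $E_m/\lambda$ satisfy \eqref{e:P} with $\sigma=s_0/2$ and some $A=A(d,s_0)$. We may assume $tV\ne0$. Take $\lambda=160A|t|\,\|V\|_{s_0,r_0}$ and apply Proposition \ref{p:matrix} with $s=\sigma$, $D=\operatorname{diag}(E_m/\lambda)$ and $T=t\Op_\hbar(V)/\lambda$. The series converge at $z=1$. They give an invertible $U$ and a real diagonal $\rho$ with $|\lambda\rho|_0\le\frac54|t|\,\|V\|_{s_0,r_0}$.

Use \eqref{e:interp} to find $R$ with
\[
R(\hbar m)=\hbar\,\omega\cdot m-E_m+\lambda\rho_{mm}.
\]
It satisfies the required bound. The columns of $U$ are eigenvectors of the selfadjoint operator $\widehat L_\hbar+\Op_\hbar(tV-R)=\lambda(D+T-\rho)$, with distinct eigenvalues $E_m$. They are therefore orthogonal, and they are complete because $U$ is invertible. The $E_m$ enumerate the eigenvalues of $\widehat L_\hbar$, so \eqref{e:ren} follows. \qed

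\section{Divergence of the Lindstedt series}

\subsection{Proof of Theorem \ref{t:arith}}
Fix $\sigma$ with $s_0<\sigma<\beta_*(\omega)$. For each integer $j\ge1$ there is a path $\gamma^j$ violating \eqref{e:beta} with $A=j$. After translations, these paths are pairwise disjoint. Put $T_{mm'}=e^{-\sigma|m-m'|}$ if $m,m'$ are consecutive points of one of the paths, in either order, and $T_{mm'}=0$ otherwise. Then $T$ is symmetric and $|T|_{s_0}<\infty$. By \eqref{e:interp}, $T=\Op_\hbar(V)$ for a real $V\in\cB_{s_0,r_0}$.

Suppose that $V$ has an analytic renormalization, and let $U$ be given by Lemma \ref{l:unique}. Write $\gamma^j=(m_0,\dots,m_n)$. By induction on $l$, \eqref{e:Urec} gives $U^{(l)}_{m_im_0}=0$ for $i>l$, and
\[
|U^{(n)}_{m_nm_0}|=e^{-\sigma|\gamma^j|}\prod_{i=1}^n|\omega\cdot(m_i-m_0)|^{-1}>j^n .
\]
For large $j$ this contradicts $\|U^{(n)}\|\le C^n$. The last assertion of the theorem now follows from Theorem \ref{t:main}(ii). \qed

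\subsection{Proof of Theorem \ref{t:div}}
We compute the first variation of the counterterm at a solvable example.

\begin{lemma}\label{l:bessel}
Let $V_b=(1+b\sin\eta\xi_1)\cos x_1$. Put $\nu=\frac2\hbar\sin\frac{\hbar\eta}2$, with $\nu=\eta$ if $\hbar=0$, and $\theta=t\nu/\omega_1$. As formal series in $t$,
\[
\partial_b\big|_{b=0}\sum_nt^nR_n(0)=-t\,\frac{J_1(\theta)}{J_0(\theta)} .
\]
\end{lemma}

\begin{proof}
By continuity in $\hbar$ we may assume $\hbar>0$. Let $Z$ be multiplication by $\exp(-it\sin x_1/(\hbar\omega_1))$. Then $(\widehat L_\hbar+t\cos x_1)Z=Z\widehat L_\hbar$. So for $b=0$ the solution of \eqref{e:U} is $\rho=0$, $U=Z\langle Z\rangle^{-1}$.

Differentiate \eqref{e:U} at $b=0$, multiply on the left by $U^{-1}$, and take diagonal parts. With $g=\sin\eta\xi_1\cos x_1$ and $\varrho=\partial_bR|_{b=0}$, this gives
\begin{equation}\label{e:firstorder}
\langle Z^{-1}\Op_\hbar(\varrho)Z\rangle=t\,\langle Z^{-1}\Op_\hbar(g)Z\rangle .
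\end{equation}
Since $Z=I+O(t)$, this equation determines the formal series $\varrho$ on $\hbar\Z^d$.

The operator $\Op_\hbar(e^{i(kx_1+\eta\xi_1)})$ maps $u(x)$ to $e^{iky}u(x+\hbar\eta e_1)$, where $y=x_1+\hbar\eta/2$. Also $Z(x)^{-1}Z(x+\hbar\eta e_1)=e^{-i\theta\cos y}$. Hence the $m$-th diagonal entry of its conjugate by $Z$ is
\[
e^{i\hbar\eta m_1}\frac1{2\pi}\int_0^{2\pi}e^{iky}e^{-i\theta\cos y}dy=e^{i\hbar\eta m_1}(-i)^{|k|}J_{|k|}(\theta).
\]
Replacing $\eta$ by $-\eta$ changes the sign of $\theta$. So the symbol $\cos\eta\xi_1$ yields the diagonal entries $J_0(\theta)\cos(\hbar\eta m_1)$, and $g$ yields $-J_1(\theta)\cos(\hbar\eta m_1)$. Therefore $\varrho=-t\,\frac{J_1(\theta)}{J_0(\theta)}\cos\eta\xi_1$ solves \eqref{e:firstorder}.
\end{proof}

Let $\theta_1<\theta_2<\cdots$ be the positive zeros of $J_0$. The product formula $J_0(\theta)=\prod_l(1-\theta^2/\theta_l^2)$ and the identity $J_1=-J_0'$ give
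\begin{equation}\label{e:rayleigh}
\frac{J_1(\theta)}{J_0(\theta)}=2\sum_{p\ge1}\theta^{2p-1}\sum_l\theta_l^{-2p}.
\end{equation}

\emph{Part (i).} Let $n$ be even and take $\eta=\min(n,1/\hbar)$, so that $\nu\ge\eta/2$. For the symbol $V_b$, the number $R_n(0)$ is a polynomial $P(b)$ of degree at most $n$. By Lemma \ref{l:bessel} and \eqref{e:rayleigh},
\[
|P'(0)|\ge2\theta_1^{-n}\big(\eta/(2|\omega_1|)\big)^{n-1}.
\]
By Markov's inequality there is a real $b$ with $|b|\le e^{-s_0n}$ and $|P(b)|\ge n^{-2}e^{-s_0n}|P'(0)|$.

The symbol $V_b$ does not decay in $\xi$, so we multiply it by $e^{-\delta\,\xi\cdot\xi}$. The product lies in $\cX$. Since $\eta\le n$, its norm has upper limit at most $2e^{s_0}$ as $\delta\to0$. Its coefficient $R_n(0)$ tends to $P(b)$, because $R_n(0)$ is a polynomial in finitely many values of the symbol, or of its derivatives if $\hbar=0$. Homogeneity now gives (i).

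\emph{Part (ii).} For an integer $M\ge1$, let $F_M$ be the set of $V\in\cX$ such that $\epsilon(\hbar)^n|R_n(0)|\le M$ for all $n$ and all $\hbar\in(0,1/M]$. This set is closed. Suppose that it contains a closed ball with centre $V_0$ and radius $\delta$.

A homogeneous polynomial $p$ of degree $n$ satisfies
\[
n!\,p(V)=\sum_{j=0}^n(-1)^{n-j}\binom nj\,p(V_0+jV).
\]
Using this for $\|V\|_{s_0}\le\delta/n$, we get $|R_n(0)|\le M(2e/\delta)^n\epsilon(\hbar)^{-n}$ on the unit ball of $\cX$. Compare with (i) and let $n\to\infty$. We find $\epsilon(\hbar)\le2e\hbar/(c\delta)$ for all $\hbar\le1/M$, a contradiction. So $\bigcup_MF_M$ is meagre.

For $\hbar=0$, apply the same argument to the sets $\{V:|R_n(0)|\le M^n\text{ for all }n\}$. \qed

\section{Comparison with the classical problem}

\subsection{Proof of Theorem \ref{t:fixed}}
Let $V=\sum_{n\ge2}v_n(x)\xi^n$. There is a unique formal series $\mathcal R(V)=\sum_{n\ge2}c_n(V)\xi^n$ such that the formal solution $\xi=\Xi(x,E)=E+O(E^2)$ of
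\[
\xi+V-\mathcal R(V)=E
\]
has mean $E$. Indeed, the coefficient of $E^n$ in $\Xi$ is $c_n-v_n$ plus a polynomial in the $c_j,v_j$ with $j<n$. It is homogeneous of weight $n-1$ when $c_j$ and $v_j$ have weight $j-1$. In particular, $c_n$ is a polynomial of degree less than $n$ in $V$.

Suppose that $R$ is as in (i). The orbit $\xi=0$ has period $2\pi$, so $R'(0)\in\{0,2\}$. If $R'(0)=0$, subtract $R(0)$. The period of the orbit of energy $E$ is $2\pi\,\partial_E\langle\Xi\rangle$, so $\mathcal R(tV)$ is the Taylor series of $R$ and converges. If $R'(0)=2$, the same argument for the opposite Hamiltonian shows that $\mathcal R(-tV)$ converges. It therefore suffices to find $V$ such that $\mathcal R(tV)$ diverges for almost every $t$.

\emph{An isochronous example.} Let $\varphi^\tau$ be the flow of $\dot\xi=-\sin^2\xi$, so that $\cot\varphi^\tau(u)=\cot u+\tau$. For small $\alpha>0$, put
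\[
G(u)=\langle\varphi^{\alpha\cos x}(u)\rangle,\qquad V_0(x,\xi)=G\big(\varphi^{-\alpha\cos x}(\xi)\big)-\xi .
\]
The vector field is bounded on horizontal strips and vanishes to second order at $0$. Hence $V_0\in\cB_{s_0,r_0}$ if $\alpha$ is small, and $V_0=O(\xi^2)$. The level curves of $\xi+V_0$ are $\Xi=\varphi^{\alpha\cos x}(u)$, with energy $E=G(u)$. So $\mathcal R(V_0)=0$.

\emph{The first variation diverges.} Let $g=\cos x\sin^2\xi$ and $\varrho=\partial_b\mathcal R(V_0+bg)|_{b=0}$. At $b=0$ we have $\partial_b\Xi=(\varrho-g)\,\partial_E\Xi$, and this must have mean zero. With $w=\cot u$ we have
\[
\cot\Xi=w+\alpha\cos x,\qquad\partial_E\Xi=-\sin^2\Xi\;\frac{dw}{dE}.
\]
Define a formal series $F$ in $1/w$ by $F(\cot\xi)=\varrho(\xi)\sin^2\xi$, and let $f(w)=(1+w^2)^{-2}$. The zero mean condition reads
\[
\langle F(w+\alpha\cos x)\rangle=\langle\cos x\;f(w+\alpha\cos x)\rangle .
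\]
The formal Borel transform $w^{-n-1}\mapsto\zeta^n/n!$ turns translation by $\tau$ into multiplication by $e^{-\tau\zeta}$. It sends $f$ to $\frac12(\sin\zeta-\zeta\cos\zeta)$. Thus
\[
\widehat F(\zeta)\,\langle e^{-\alpha\zeta\cos x}\rangle=\tfrac12(\sin\zeta-\zeta\cos\zeta)\,\langle\cos x\;e^{-\alpha\zeta\cos x}\rangle .
\]
At $\zeta=iy$, with $y=\theta_1/\alpha$, the mean on the left is $J_0(\theta_1)=0$. The right side equals $\frac12(\sinh y-y\cosh y)J_1(\theta_1)\ne0$. So $\widehat F$ is not entire, and $F$ and $\varrho$ diverge.

\emph{Generic divergence.} We use an argument in the spirit of P\'erez-Marco \cite{PM03}. By the Remez inequality, a real polynomial of degree $n$ that is bounded by $M$ on a subset of measure $\mu$ of an interval $I$ is bounded by $(4|I|/\mu)^nM$ on $I$. So if a power series whose $n$-th coefficient is a polynomial of degree at most $n$ in a parameter converges for a set of parameters of positive measure, its coefficients are at most $C^n$ on any compact interval. By Markov's inequality the same holds for their derivatives.

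Since $\varrho$ diverges, $\mathcal R(V_0+bg)$ diverges for almost every $b$. Fix such a $b$ and put $V=V_0+bg$. The same principle, applied to the polynomials $t\mapsto c_n(tV)$, shows that $\mathcal R(tV)$ diverges for almost every $t$. This proves (i).

\emph{Part (ii).} By Montel's theorem we may assume that $R_\hbar\to R$ locally uniformly, with $R$ analytic. Then $H=\xi+tV-R$ satisfies $\partial_\xi H\ge1/4$. By \eqref{e:ren} and \eqref{e:weyl}, for every $\chi\in C_c^\infty(\R)$,
\[
\iint\chi(H)\,dx\,d\xi=\lim_{\hbar\to0}2\pi\hbar\sum_m\chi(\hbar m)=2\pi\int\chi(E)\,dE .
\]
The left side is the integral of $\chi(E)$ against the period of the orbit $H=E$. So all periods equal $2\pi$, contradicting (i). \qed

\subsection{The tree expansion}\label{s:trees}
The divergence can also be read from the recursion for the tree coefficients $\Omega_2$ in \cite[Thm.~4]{Ar23}. Take a root with momentum $e_1$, joined to $p$ leaves with momentum $e_1$ and $p+1$ leaves with momentum $-e_1$. Write $\Omega_2$ as $\mu_p$ times the product of the coefficients of the leaves. The recursion becomes
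\[
\sum_{q=0}^p\binom pq\binom{p+1}{q+1}\mu_q=1,\qquad\text{that is,}\qquad\sum_{p\ge0}\mu_p\frac{(-\theta^2/4)^p}{p!\,(p+1)!}=\frac{2J_1(\theta)}{\theta J_0(\theta)} .
\]
Thus $\mu_p=1,-1,4,-33,456,\dots$, and $|\mu_p|\ge p!\,(p+1)!\,(2/\theta_1)^{2p+2}$ by \eqref{e:rayleigh}. Lemma 10 and Proposition 1 of \cite{Ar23} would together give $|\mu_p|\le C^p$.

\appendix

\section{Pseudodifferential calculus on the torus}\label{a:calc}

To a symbol $a\in\cB_{s,r}$ and a point $\xi$ with $|\im\xi|<r$ we associate the matrix
\begin{equation}\label{e:matrix}
(a^\xi)_{m+k,m}=a_k\big(\xi+\hbar(m+k/2)\big).
\end{equation}
Then $|a^\xi|_s\le\|a\|_{s,r}$, and $a^0$ is the matrix of $\Op_\hbar(a)$ in the Fourier basis. We have $(a\sharp b)^\xi=a^\xi b^\xi$, where
\begin{equation}\label{e:moyal}
(a\sharp b)_k(\xi)=\sum_{k'+k''=k}a_{k'}(\xi+\hbar k''/2)\,b_{k''}(\xi-\hbar k'/2).
\end{equation}
We put $[a,b]_\hbar=\frac i\hbar(a\sharp b-b\sharp a)$. Its limit at $\hbar=0$ is the Poisson bracket, and $[\mathcal L_\omega,b]_\hbar=\omega\cdot\nabla_xb$. The mean value theorem and Cauchy's estimate give, for $s,r>0$ and uniformly in $\hbar\in[0,1]$,
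\begin{equation}\label{e:bracket}
\|[a,b]_\hbar\|_{0,r/2}\le C_{s,r}\|a\|_{s,r}\|b\|_{s,r}.
\end{equation}

Conversely, let $\phi(u)=\prod_i(\sin\pi u_i/\pi u_i)^2$. The sum $\sum_m|\phi(u-m)|$ equals $1$ on $\R^d$ and is bounded on every strip $|\im u|<r$. If $|T|_s<\infty$, the formula
\begin{equation}\label{e:interp}
a_k(\xi)=\sum_mT_{m+k,m}\,\phi(\xi/\hbar-m-k/2)
\end{equation}
defines a symbol with $\Op_\hbar(a)=T$. It lies in $\cB_{s,r}$ for every $r$, satisfies $\sup_{\R^d}|a_k|\le\sup_m|T_{m+k,m}|$, and is real if $T$ is Hermitian.

We also use the standard semiclassical trace formula (see \cite[Ch.~8--9]{DS99}). If $d=1$ and $q$ ranges over a bounded set of real functions in $C_b^\infty(T^*\T)$, then for $\chi\in C_c^\infty(\R)$, uniformly in $q$,
\begin{equation}\label{e:weyl}
2\pi\hbar\operatorname{tr}\chi\big(\Op_\hbar(\xi+q)\big)=\iint\chi(\xi+q)\,dx\,d\xi+O(\hbar).
\end{equation}

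\section{Small divisors along paths}\label{a:arith}

For a path $\gamma$, let $N(\lambda)$ be the number of $j\ge1$ with $|E_{m_j}-E_{m_0}|\le e^{-\lambda}$. For every $\lambda_0$,
\begin{equation}\label{e:layer}
\sum_{j=1}^n\log|E_{m_j}-E_{m_0}|^{-1}\le n\lambda_0+\int_{\lambda_0}^\infty N(\lambda)\,d\lambda .
\end{equation}
The next lemma is the counting argument of Siegel and Bruno \cite{Si42,Br71}.

\begin{lemma}\label{l:bruno}
Let $\Psi\ge1$ be nondecreasing, with $\sum_j2^{-j}\log\Psi(2^j)<\infty$. If $|E_m-E_{m'}|\ge1/\Psi(|m-m'|)$ for $m\ne m'$, then \eqref{e:P} holds for every $\sigma>0$, with $A=A(\sigma,\Psi)$. In particular, Bruno vectors have $\beta_*=0$.
\end{lemma}

\begin{proof}
Let $\kappa(\lambda)=\inf\{K\in\mathbb N:2\Psi(K)\ge e^\lambda\}$. The point $m_0$ and the points counted by $N(\lambda)$ are at mutual distances at least $\kappa(\lambda)$. Hence $N(\lambda)\le|\gamma|/\kappa(\lambda)$. Moreover
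\[
\int_0^\infty\frac{d\lambda}{\kappa(\lambda)}\le\sum_{j\ge0}2^{-j}\log\big(2\Psi(2^{j+1})\big)<\infty .
\]
Take $\lambda_0$ large in \eqref{e:layer}.
\end{proof}

\begin{lemma}
We always have $\beta(\omega)\le\beta_*(\omega)$, with equality if $d=2$.
\end{lemma}

\begin{proof}
The inequality follows from paths with one step. Let $d=2$, and let $\gamma$ be a path of length $\ell$ with $m_0=0$. Let $p\in\Z^2$ minimize $|\omega\cdot p|$ among $0<|p|\le\ell$, and put $\lambda_p=\log|\omega\cdot p|^{-1}$. The vector $p$ is primitive.

The points counted by $N(\lambda)$ lie in the convex set $\{x\in\R^2:|x|\le\ell,\ |\omega\cdot x|\le e^{-\lambda}\}$, whose area is at most $C\ell e^{-\lambda}$. If its lattice points are not collinear, Pick's formula bounds their number by six times the area. If they are collinear and $N(\lambda)>0$, then $\lambda\le\lambda_p$ and they are multiples of $p$. The path visits at most $\ell/|p|$ nonzero multiples of $p$. Therefore
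\[
\int_{\lambda_0}^\infty N(\lambda)\,d\lambda\le\ell\Big(Ce^{-\lambda_0}+\frac{(\lambda_p-\lambda_0)_+}{|p|}\Big).
\]
If $\sigma>\beta(\omega)$ and $\lambda_0$ is large, the bracket is at most $\sigma$ for every $p$. Then \eqref{e:layer} gives \eqref{e:beta}.
\end{proof}

\end{document}
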